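\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumerate, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{qn}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
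\newcommand{\nb}[1]{\| #1 \|_{\bullet}}

\begin{document}

\title{On equations over unitary groups of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gerstenhaber and Rothaus, every equation in one unknown with coefficients in $U(n)$ and non-zero exponent sum has a solution in $U(n)$. We show that a von Neumann algebra with separable predual has this property if and only if it is finite of type $I$. In particular, the Gerstenhaber--Rothaus theorem fails in every $II_1$ factor with separable predual, the hyperfinite one included. In fact, there are continuum many equations of exponent sum one over the hyperfinite $II_1$ factor, of which any such factor containing it solves only countably many. We also construct a Connes-embeddable $II_1$ factor in which an equation of exponent sum one has no approximate solution in the trace norm.
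\end{abstract}

\maketitle

\section{Introduction}

The algebraic study of the unitary group of a $II_1$ factor goes back to Kadison \cite{kadison}, and much of it has been guided by a comparison with the compact groups $U(n)$. Products of symmetries (self-adjoint unitaries) have served as the test case. Four symmetries suffice for every unitary in a properly infinite von Neumann algebra, by the work of Halmos and Kakutani \cite{halmos-kakutani} and Fillmore \cite{fillmore}. In type $II_1$, Broise \cite{broise} showed that finitely many suffice, Dowerk and Thom \cite{dowerk-thom} obtained a uniform bound, and Bhat, Nayak and Shankar \cite{bns} lowered it to six. Recently Wang, Wang and Zhang \cite{wwz} reached the optimal number four, by proving that every unitary in a type $II_1$ von Neumann algebra is a single commutator.

Each of these theorems says that a particular equation can be solved in the unitary group, and each time the algebras of type $II_1$ do at least as well as the matrix algebras. One is led to ask whether this is a general principle. For $U(n)$ there is a general existence theorem. Consider an equation
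\begin{equation}\label{eq:general}
w(X) := C_0 X^{e_1} C_1 X^{e_2} \cdots X^{e_\ell} C_\ell = I, \qquad e_j \in \{1,-1\},
\end{equation}
whose coefficients $C_j$ are unitaries in a von Neumann algebra $\cM$. We call $(e_1,\ldots,e_\ell)$ its \emph{shape} and $e_1+\cdots+e_\ell$ its \emph{exponent sum}. The equation is \emph{nonsingular} if the exponent sum is not zero. A solution will always mean a unitary solution. We say that $\cM$ has the \emph{Gerstenhaber--Rothaus property} if every nonsingular equation with coefficients in $\cM$ has a solution in $\cM$.

Gerstenhaber and Rothaus \cite{gr} proved that $M_n(\C)$ has this property. Pestov \cite{pestov} observed that it passes to tracial ultraproducts of matrix algebras, which are $II_1$ factors with non-separable predual, and deduced the Kervaire--Laudenbach conjecture for hyperlinear groups. Klyachko and Thom \cite{klyachko-thom} and Nitsche and Thom \cite{nitsche-thom} extended the method to several unknowns. A recent preprint \cite{openai} shows that a nonsingular equation over an arbitrary group has a solution in some larger group. None of these results produces a solution inside a given $II_1$ factor with separable predual, and to our knowledge the question was open even for the hyperfinite $II_1$ factor $\fR$. We answer it for all von Neumann algebras with separable predual.

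Our main results are the following.
\begin{enumerate}[(i)]
\item {[}Theorem \ref{thm:exact}{]} Every type $II_1$ von Neumann algebra $\cR$ with separable predual carries an equation of exponent sum one that has no solution in $\cR$, nor in $\cR \vt \cQ$ for any finite von Neumann algebra $\cQ$.
\item {[}Corollary \ref{cor:continuum}{]} The least possible Hilbert space dimension of $L^2(\cR)$, for a $II_1$ factor $\cR$ with the Gerstenhaber--Rothaus property, is the cardinality of the continuum.
\item {[}Theorem \ref{thm:approx}{]} There is a Connes-embeddable $II_1$ factor $\cM$, with separable predual, and an equation of exponent sum one over $\cM$ such that $\|w(X)-I\|_2 > \frac{1}{250}$ for every unitary $X$ in $\cM$.
\item {[}Theorem \ref{thm:classification}{]} A von Neumann algebra with separable predual has the Gerstenhaber--Rothaus property if and only if it is finite of type $I$.
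\end{enumerate}
All the counterexamples may be taken to have one and the same shape.

\vskip 0.1in
\noindent {\bf Notation}: We write $\sU(\cM)$ for the unitary group of $\cM$. Von Neumann subalgebras contain the identity of the ambient algebra unless another unit is specified. If $\tau$ is a faithful normal tracial state on $\cM$, then $\|T\|_2 = \tau(T^*T)^{1/2}$, and $L^2(\cM)$ is the completion of $\cM$ in this norm. The tracial ultrapower of $\cM$ along a free ultrafilter $\omega$ on $\N$ is $\cM^\omega$, and \emph{Connes-embeddable} means embeddable in $\fR^\omega$. The free group on $q$ generators is $\F_q$. For the basic theory of von Neumann algebras we refer to \cite{kr}.
\vskip 0.1in

The obstruction comes from an identity that also underlies the factorizations in \cite{bns}. For a unitary $Y$, the operator
\[
\begin{bmatrix} Y & 0 \\ 0 & I \end{bmatrix}
\begin{bmatrix} 0 & I \\ I & 0 \end{bmatrix}
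\begin{bmatrix} Y & 0 \\ 0 & I \end{bmatrix}^*
= \begin{bmatrix} 0 & Y \\ Y^* & 0 \end{bmatrix}
\]
is a symmetry. Suppose that the unknown is a direct sum $X_1 \oplus X_2 \oplus \cdots$ over corners whose traces decrease geometrically, and that each $X_k$ is required to be the symmetry obtained in this way from $X_{k+1}$. Any finite number of these requirements can be met. Together, however, they force $X_1$ to behave like an infinite tensor product of Pauli matrices, and a separable algebra has no room for all such products. The difficulty is that the unknown in \eqref{eq:general} is an arbitrary unitary, while a commutation relation has exponent sum zero and so cannot simply be imposed. Proposition \ref{prop:key} overcomes this. It builds an averaging operator into a single equation of exponent sum one, in such a way that every solution lies exactly in a prescribed subalgebra.

Several ingredients have precedents. Infinite sequences of shrinking corners are used in \cite{fack-harpe} and \cite{bns} to construct solutions, whereas we use them to rule solutions out. Locating an operator in a commutant by means of a spectral gap is a standard device (see \cite{popa}), and playing property (T) against separability recalls Ozawa's argument in \cite{ozawa}. The recursion behind (iii) is an operator version of the parity recursion on a binary tree. In a commutative setting, a recursion of this kind was used by Simon and Tomkowicz \cite{simon-tomkowicz} to construct a game without measurable approximate equilibria.

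We do not decide whether every nonsingular equation over a $II_1$ factor can be solved in some larger $II_1$ factor. This and two other questions are discussed at the end.

\section{Equations in a finite type $I$ von Neumann algebra}

We begin with the positive results, which follow quickly from the matrix case.

\begin{thm}[{Gerstenhaber--Rothaus \cite{gr}}]\label{thm:gr}
Every nonsingular equation with coefficients in $U(n)$ has a solution in $U(n)$.
\end{thm}

\begin{prop}\label{prop:typeI}
Every finite type $I$ von Neumann algebra has the Gerstenhaber--Rothaus property.
\end{prop}

\begin{proof}
The property passes to direct sums, so we may assume that the algebra is of type $I_n$. It is then isomorphic to $C(\Omega; M_n(\C))$ for an extremally disconnected compact Hausdorff space $\Omega$. Given a nonsingular equation, let $w_t$ be the word obtained by evaluating its coefficients at $t \in \Omega$, and put
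\[
Z := \{ (t, X) \in \Omega \times U(n) : w_t(X) = I \}.
\]
This set is compact, and by Theorem \ref{thm:gr} it projects onto $\Omega$. By Gleason's theorem \cite{gleason}, a continuous surjection from a compact Hausdorff space onto an extremally disconnected compact Hausdorff space has a continuous right inverse. Such an inverse for $Z \to \Omega$ is a solution.
\end{proof}

\begin{remark}\label{rmk:ultra}
The unitary group of a tracial ultraproduct of matrix algebras is a quotient of a product of groups $U(n)$. Hence such an ultraproduct has the Gerstenhaber--Rothaus property \cite{pestov}. Similarly, finitely many unitaries in $\fR$ can be approximated in $\|\cdot\|_2$ by unitaries in one matrix subalgebra. It follows that $\inf_{X \in \sU(\fR)} \|w(X)-I\|_2 = 0$ for every nonsingular equation over $\fR$, and that $\fR^\omega$ has the Gerstenhaber--Rothaus property.
\end{remark}

\section{Equations in a type $II_1$ von Neumann algebra}

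\subsection{An equation whose solutions are symmetries}

In this subsection $\cM$ is a von Neumann algebra, $\cA$ is a von Neumann subalgebra, and $\Ex : \cM \to \cA$ is a conditional expectation. We treat two cases together. Either $\nb{\cdot}$ is the operator norm, or $\nb{\cdot} = \|\cdot\|_2$ for a faithful normal tracial state preserved by $\Ex$. In both cases
\[
\nb{T_1 T T_2} \le \|T_1\| \, \nb{T} \, \|T_2\|, \qquad \nb{T^*} = \nb{T}, \qquad \nb{\Ex(T)} \le \nb{T}.
\]

\begin{definition}\label{def:list}
A sequence $G_1, \ldots, G_n$ in $\sU(\cM)$ is an \emph{averaging list} for $\cA$ if each $G_j$ commutes with $\cA$, and
\[
\Big\| \frac1n \sum_{j=1}^n G_j T G_j^* \Big\|_\bullet \le \frac{1}{200} \nb{T} \qquad \text{whenever } \Ex(T) = 0.
\]
\end{definition}

Fix an averaging list, a unitary $V \in \cM$ and a projection $E \in \cM$, and let $r := 1000$. For $T \in \cM$, define
\begin{equation}\label{eq:PW}
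P(T) := (VTV^*)\, E\, (VTV^*)^*, \qquad
W(T) := \bigg( \prod_{j=1}^n G_j \exp\Big( \frac{i\pi}{nr} P(T) \Big) G_j^* \bigg)^{r}.
\end{equation}
If $X$ is unitary, then $P(X)$ is a projection, and
\[
\exp(itP(X)) = V X V^* \exp(itE)\, V X^{-1} V^* \qquad (t \in \mathbb{R}).
\]
Thus $W(X)$ is a word with unitary coefficients in which $X$ and $X^{-1}$ alternate, each occurring $nr$ times. Consequently
\begin{equation}\label{eq:main}
X\, W(X)^{-1} = I
\end{equation}
is an equation of the form \eqref{eq:general}. Its exponent sum is one, and its shape depends only on $n$.

\begin{prop}\label{prop:key}
Suppose that $P(\cA) \subseteq \cA$. Let $X \in \sU(\cM)$, and put $A := \Ex(X)$ and $\varepsilon := \nb{X - W(X)}$. Then
\[
\nb{X - A} \le 3\varepsilon \qquad \text{and} \qquad \nb{A - (I - 2P(A))} \le 55\, \varepsilon .
\]
In particular, every solution $X$ of \eqref{eq:main} is a symmetry in $\cA$ satisfying $X = I - 2P(X)$.
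\end{prop}

\begin{proof}
Write $\delta := \nb{X-A}$, $P := P(X)$, $Q := \Ex(P)$ and $D := P - Q$. Since $\|A\| \le 1$, we have $\nb{P - P(A)} \le 2\delta$. As $P(A) \in \cA$, we have $D = (\mathrm{id} - \Ex)(P - P(A))$, so that
\begin{equation}\label{eq:D}
\nb{D} \le 4\delta .
\end{equation}
The operators $Q$ and $P_j := G_j P G_j^* = Q + G_j D G_j^*$ are self-adjoint contractions.

Let $s := \pi/r$ and $K := \prod_{j=1}^n \exp(isP_j/n)$, so that $W(X) = K^r$. Multiplying out the exponential series gives
\[
K = \sum_{k \ge 0} \frac{(is)^k}{k!} K_k ,
\]
where $K_0 = I$, $K_1 = \frac1n \sum_j P_j$, and in general $K_k$ is a convex combination of products of $k$ operators from $\{P_1, \ldots, P_n\}$. Replacing the factors of such a product by $Q$, one at a time, shows that $\nb{K_k - Q^k} \le k \nb{D}$. For $k=1$, Definition \ref{def:list} gives the better estimate $\nb{K_1 - Q} \le \frac{1}{200}\nb{D}$. Since $e^s - 1 < \frac{1}{200}$, we obtain
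\[
\nb{K - \exp(isQ)} \le \Big( \frac{s}{200} + \sum_{k \ge 2} \frac{k s^k}{k!} \Big) \nb{D}
= s \Big( \frac{1}{200} + e^s - 1 \Big) \nb{D} \le \frac{s}{100} \nb{D}.
\]
Both $K$ and $\exp(isQ)$ are unitary. Taking $r$th powers and using \eqref{eq:D},
\begin{equation}\label{eq:contract}
\nb{W(X) - \exp(i\pi Q)} \le \frac{\pi}{100} \nb{D} \le \frac{\delta}{7}.
\end{equation}

Since $\exp(i\pi Q) \in \cA$, we have $X - A = (\mathrm{id} - \Ex)(X - \exp(i\pi Q))$. By \eqref{eq:contract}, $\delta \le 2(\varepsilon + \delta/7)$, and hence $\delta \le 3\varepsilon$.

For the second estimate, note that $\exp(i\pi P) = I - 2P$. Duhamel's formula gives
\[
\nb{\exp(i\pi Q) - \exp(i\pi P)} \le \pi \nb{D} \le 4\pi\delta .
\]
Passing from $A$ to $I - 2P(A)$ through $X$, $W(X)$, $\exp(i\pi Q)$ and $I - 2P$, we conclude that
\[
\nb{A - (I - 2P(A))} \le \delta + \varepsilon + \frac{\delta}{7} + 4\pi\delta + 4\delta \le \varepsilon + 18\delta \le 55\,\varepsilon .
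\]
The last assertion is the case $\varepsilon = 0$.
\end{proof}

\subsection{Equations without solutions}

We have to separate infinitely many corners from one another with a single finite averaging list. Property (T) makes this possible. Throughout this subsection, $\Gamma := SL_3(\Z)$.

\begin{lem}\label{lem:kazhdan}
There are $g_1, \ldots, g_n \in \Gamma$ with the following property. If $\cN$ is a von Neumann algebra with a faithful normal tracial state and $\rho : \Gamma \to \sU(\cN)$ is a homomorphism, then $\rho(g_1), \ldots, \rho(g_n)$ is an averaging list for $\rho(\Gamma)' \cap \cN$ with respect to $\|\cdot\|_2$.
\end{lem}

\begin{proof}
The group $\Gamma$ has Kazhdan's property (T) (see \cite{bhv}). That is, there are a finite set $\Sigma \subset \Gamma$ and $\kappa \in (0,1)$ such that, in any unitary representation $\sigma$ without non-zero invariant vectors, each unit vector $\xi$ satisfies $\|\sigma(g)\xi - \xi\| \ge \kappa$ for some $g \in \Sigma$. For this $g$, the parallelogram law gives $\|\frac12(\xi + \sigma(g)\xi)\| \le (1 - \kappa^2/4)^{1/2}$. Hence the operator
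\[
\frac{1}{2|\Sigma|} \sum_{g \in \Sigma} (I + \sigma(g))
\]
has norm at most some $c < 1$ that is independent of $\sigma$. Choose $k$ with $c^k \le \frac{1}{200}$, and expand the $k$th power of this operator as $\frac1n \sum_j \sigma(g_j)$. The elements $g_j$ do not depend on $\sigma$.

Now let $\Gamma$ act on $L^2(\cN)$ by conjugation. The space of invariant vectors is $L^2(\rho(\Gamma)' \cap \cN)$, and we take $\sigma$ to be the restriction to its orthogonal complement.
\end{proof}

\begin{lem}\label{lem:reps}
There are irreducible unitary representations $\rho_1, \rho_2, \ldots$ of $\Gamma$ whose dimensions $d_1 < d_2 < \cdots$ are finite and satisfy $d_k \mid d_{k+1}$ for all $k$.
\end{lem}

\begin{proof}
Let $p_1, p_2, \ldots$ be distinct primes. For each $j$, choose an irreducible representation of the non-abelian finite group $SL_3(\Z/p_j)$ of dimension at least two. The tensor product of the first $k$ of them is an irreducible representation of $\prod_{j \le k} SL_3(\Z/p_j) \cong SL_3(\Z/p_1 \cdots p_k)$, which is a quotient of $\Gamma$.
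\end{proof}

We now construct the coefficients inside $\fR$. Choose mutually orthogonal projections $F_k, F_k'$ $(k \ge 1)$ in $\fR$ with
\[
\tau(F_k) = \tfrac23 \, 2^{-k}, \qquad \tau(F_k') = \tfrac13 \, 2^{-k}.
\]
Their sum is $I$. Let $V_0 \in \fR$ be a partial isometry with initial projection $F_1$ and final projection $\sum_k F_k'$; both have trace $\frac13$. Let $\cB_1 \subset \fR$ be a copy of $M_{d_2}(\C)$ with unit $F_1$.

Suppose that a copy $\cB_k \subset \fR$ of $M_{d_{2k}}(\C)$ with unit $F_k$ has been chosen. Its relative commutant in $F_k \fR F_k$ is a $II_1$ factor. In this factor, choose $2 \times 2$ matrix units $e^{(k)}_{ij}$ with $e^{(k)}_{11} + e^{(k)}_{22} = F_k$. As the traces agree, there are partial isometries $V_k, V_k' \in \fR$ with
\[
V_k^* V_k = F_{k+1}, \quad V_k V_k^* = e^{(k)}_{11}, \qquad V_k'^* V_k' = F_k', \quad V_k' V_k'^* = e^{(k)}_{22}.
\]
Then $V_k^* \cB_k V_k$ and $V_k'^* \cB_k V_k'$ are copies of $M_{d_{2k}}(\C)$ with units $F_{k+1}$ and $F_k'$. Since $d_{2k}$ divides $d_{2k+1}$ and $d_{2k+2}$, they can be enlarged, keeping their units, to subalgebras
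\begin{equation}\label{eq:nest}
\cB_{k+1} \supseteq V_k^* \cB_k V_k, \qquad \cB_k' \supseteq V_k'^* \cB_k V_k'
\end{equation}
of $\fR$ with $\cB_{k+1} \cong M_{d_{2k+2}}(\C)$ and $\cB_k' \cong M_{d_{2k+1}}(\C)$. This completes the inductive step.

Regard $\rho_{2k}$ as taking values in $\cB_k$, and $\rho_{2k+1}$ as taking values in $\cB_k'$. Define
\[
\rho(g) := \sum_{k \ge 1} \big( \rho_{2k}(g) + \rho_{2k+1}(g) \big), \qquad V := V_0 + \sum_{k \ge 1} (V_k + V_k'),
\]
with the sums taken in the strong-operator topology. Then $\rho : \Gamma \to \sU(\fR)$ is a homomorphism. The operator $V$ is unitary, because the initial projections of its summands partition $I$, and so do the final projections. Finally, for a sequence $\lambda = (\lambda_k) \in \{1, i\}^{\N}$, put
\[
S_k := \lambda_k e^{(k)}_{12} + \overline{\lambda_k}\, e^{(k)}_{21}, \qquad E_\lambda := \sum_{k \ge 1} \tfrac12 (F_k - S_k).
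\]
Each $S_k$ is a symmetry in $F_k \fR F_k$ commuting with $\cB_k$, and $E_\lambda$ is a projection. We denote by $(\mathcal{E}_\lambda)$ the equation \eqref{eq:main} built from $G_j = \rho(g_j)$, $V$ and $E_\lambda$.

\begin{definition}
Let $\cN$ be a von Neumann algebra containing $\fR$. A \emph{$\lambda$-chain} in $\cN$ is a sequence of self-adjoint operators $Y_k \in F_k \cN F_k$ such that, for every $k \ge 1$,
\begin{equation}\label{eq:chain}
Y_k = \lambda_k Z_k e^{(k)}_{12} + \overline{\lambda_k}\, e^{(k)}_{21} Z_k, \qquad \text{where } Z_k := V_k Y_{k+1} V_k^* .
\end{equation}
\end{definition}

\begin{lem}\label{lem:chain}
Let $\cN$ be a von Neumann algebra containing $\fR$, with a faithful normal tracial state $\tau$.
\begin{enumerate}[(i)]
\item If $X \in \sU(\cN)$ solves $(\mathcal{E}_\lambda)$, then $(XF_k)_{k \ge 1}$ is a $\lambda$-chain in $\cN$.
\item If $(Y_k)$ is a $\lambda$-chain and $(\widetilde{Y}_k)$ is a $\mu$-chain in $\cN$, and $\lambda \ne \mu$, then $\tau(Y_1 \widetilde{Y}_1) = 0$.
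\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\cA := \rho(\Gamma)' \cap \cN$. The representations $\rho_k$ are irreducible and pairwise inequivalent, so $\rho(\Gamma)$ generates the direct sum of all the algebras $\cB_k$ and $\cB_k'$. Thus $\cA$ consists of the operators in $\cN$ that commute with all of these algebras.

We check that $P(\cA) \subseteq \cA$. Let $A \in \cA$. As $A$ commutes with every $F_k$ and $F_k'$,
\begin{equation}\label{eq:VAV}
VAV^* = V_0 A V_0^* + \sum_{k \ge 1} U_k, \qquad U_k := V_k A V_k^* + V_k' A V_k'^* \in F_k \cN F_k .
\end{equation}
For $B \in \cB_k$, we have $BV_k = V_k (V_k^* B V_k)$ and $V_k^* B = (V_k^* B V_k) V_k^*$. By \eqref{eq:nest}, $A$ commutes with $V_k^* B V_k$, so $V_k A V_k^*$ commutes with $B$. The same holds for $V_k' A V_k'^*$. Hence $U_k$ commutes with $\cB_k$. The first term of \eqref{eq:VAV} is supported under $\sum_k F_k'$, which is orthogonal to $E_\lambda$. Therefore
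\begin{equation}\label{eq:PA}
P(A) = \sum_{k \ge 1} \tfrac12\, U_k (F_k - S_k) U_k^* \in \cA .
\end{equation}

By Lemma \ref{lem:kazhdan} and Proposition \ref{prop:key}, a solution $X$ is a symmetry in $\cA$ with $X = I - 2P(X)$. Put $Y_k := XF_k$ and $Z_k := V_k Y_{k+1} V_k^*$, and take $A = X$ above. From \eqref{eq:PA} we see that $XF_k' = F_k'$. Thus $U_k = Z_k + e^{(k)}_{22}$, which is a symmetry in $F_k \cN F_k$. Using \eqref{eq:PA} again,
\[
Y_k = U_k S_k U_k = \lambda_k Z_k e^{(k)}_{12} + \overline{\lambda_k}\, e^{(k)}_{21} Z_k .
\]

(ii) Let $\widetilde{Z}_k := V_k \widetilde{Y}_{k+1} V_k^*$. Both $Z_k$ and $\widetilde{Z}_k$ are supported under $e^{(k)}_{11}$, so \eqref{eq:chain} gives
\[
Y_k \widetilde{Y}_k = \lambda_k \overline{\mu_k}\, Z_k \widetilde{Z}_k + \overline{\lambda_k} \mu_k\, e^{(k)}_{21} Z_k \widetilde{Z}_k e^{(k)}_{12} .
\]
Taking traces,
\[
\tau(Y_k \widetilde{Y}_k) = 2 \operatorname{Re}(\lambda_k \overline{\mu_k})\, \tau(Y_{k+1} \widetilde{Y}_{k+1}).
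\]
At an index where $\lambda_k \ne \mu_k$ the real part vanishes. The same recursion then carries the value zero back to $k = 1$.
\end{proof}

\begin{thm}\label{thm:exact}
Let $\cN$ be a von Neumann algebra containing $\fR$, with a faithful normal tracial state. Let $L$ be the set of $\lambda \in \{1,i\}^{\N}$ for which $(\mathcal{E}_\lambda)$ has a solution in $\cN \vt \cQ$ for some finite von Neumann algebra $\cQ$. Then the cardinality of $L$ is at most the dimension of $L^2(\cN)$.

In particular, if $\cR$ is a type $II_1$ von Neumann algebra with separable predual, then there is an equation of exponent sum one over $\cR$ that has no solution in $\cR$, nor in $\cR \vt \cQ$ for any finite $\cQ$.
\end{thm}

\begin{proof}
Let $\lambda \in L$, and let $X \in \cN \vt \cQ$ be a solution. After cutting $\cQ$ by the support of a normal tracial state, which is a central projection, we may assume that $\cQ$ has a faithful normal tracial state. By Lemma \ref{lem:chain}(i), $(XF_k)$ is a $\lambda$-chain in $\cN \vt \cQ$.

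For a normal state $\varphi$ of $\cQ$, the slice map $\mathrm{id} \otimes \varphi$ is an $\cN$-bimodule map that preserves self-adjointness. It therefore takes this chain to a $\lambda$-chain in $\cN$. Since $XF_1 \ne 0$ and the slice maps separate points, $\varphi$ can be chosen so that the first term $Y_1^\lambda$ of the new chain is non-zero. By Lemma \ref{lem:chain}(ii), the vectors $Y_1^\lambda$, $\lambda \in L$, are mutually orthogonal in $L^2(\cN)$. This proves the first assertion.

A type $II_1$ algebra $\cR$ contains a copy of $\fR$. If $\cR$ has separable predual, then it has a faithful normal tracial state and $L^2(\cR)$ is separable. So $L$ is countable, and any $\lambda \notin L$ gives the required equation.
\end{proof}

\begin{cor}\label{cor:continuum}
If a $II_1$ factor $\cR$ has the Gerstenhaber--Rothaus property, then $\dim L^2(\cR) \ge 2^{\aleph_0}$. This bound is attained.
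\end{cor}

\begin{proof}
The inequality follows from Theorem \ref{thm:exact}. The factor $\fR^\omega$ has cardinality $2^{\aleph_0}$, and it has the property by Remark \ref{rmk:ultra}.
\end{proof}

\begin{remark}
Levin's wreath product construction \cite{levin} solves an equation \eqref{eq:general} over $\cR$ in $M_\ell(\cR)$ whenever all the exponents are positive. By Theorem \ref{thm:exact}, passing to matrices does not help once both signs are allowed.
\end{remark}

For an equation in unknowns $X_1, \ldots, X_q$, the \emph{content} is the element of $\F_q$ obtained by deleting the coefficients. Equations with non-trivial content are the subject of \cite{klyachko-thom, nitsche-thom}, and the commutator equation solved in \cite{wwz} is one of them. No condition on the content alone can guarantee a solution.

\begin{cor}
Let $\cR$ be a type $II_1$ von Neumann algebra with separable predual. For every $v \in \F_q$, some equation over $\cR$ with content $v$ has no solution in $\cR$.
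\end{cor}

\begin{proof}
Substitute $v(X_1, \ldots, X_q)$ for $X$ in an equation $(\mathcal{E}_\lambda)$ that has no solution in $\cR$.
\end{proof}

\subsection{Equations without approximate solutions}

By Remark \ref{rmk:ultra}, the equations $(\mathcal{E}_\lambda)$ have approximate solutions in $\fR$. In a suitable non-hyperfinite factor, the corners of decreasing trace can be replaced by the branches of a tree, and then even approximate solutions disappear.

\begin{thm}\label{thm:approx}
Let $\cD$ be a finite factor with separable predual that contains $M_2(\C)$ as a unital subalgebra. There are a $II_1$ factor $\cM \supseteq \cD$ with separable predual and an equation $w(X) = I$ of exponent sum one over $\cM$ such that
\[
\|w(X) - I\|_2 > \tfrac{1}{250} \qquad \text{for all } X \in \sU(\cM).
\]
If $\cD$ is hyperfinite, then $\cM$ may be taken to be a crossed product $\fR \rtimes \F_4$, and it is Connes-embeddable.
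\end{thm}

\begin{proof}
Let $\mathsf{T}$ be the set of finite words in the letters $1, 2$, including the empty word $\varnothing$. Let $\Lambda$ be the free group on $a, b$, with identity $o$, and put $\Delta := \mathsf{T} \sqcup \Lambda$. Let $\Lambda$ act on $\Delta$ by left translation on $\Lambda$ and trivially on $\mathsf{T}$. For $j = 1, 2$, choose a permutation $t_j$ of $\Delta$ with
\[
t_j(o) = \varnothing, \qquad t_j(v) = jv \quad (v \in \mathsf{T}).
\]
This is possible because the remaining parts of the domain and of the range are both countably infinite. We obtain an action on $\Delta$ of the free group $\F_4$ with generators $a, b, t_1, t_2$. Set
\[
\cR_0 := \overline{\bigotimes_{\Delta}}\, \cD, \qquad \cM := \cR_0 \rtimes \F_4, \qquad \cA := \overline{\bigotimes_{\mathsf{T}}}\, \cD \subset \cR_0 ,
\]
where $\F_4$ permutes the tensor factors. Write $u_g$ for the canonical unitaries.

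The algebra $\cR_0$ is a $II_1$ factor. As the non-trivial conjugacy classes of $\F_4$ are infinite, the center of $\cM$ lies in $\cR_0$, so $\cM$ is a $II_1$ factor too. If $\cD$ is hyperfinite, then $\cR_0 \cong \fR$, and $\cM$ is the amalgamated free product over $\cR_0$ of four hyperfinite algebras of the form $\cR_0 \rtimes \Z$. Amalgamated free products of Connes-embeddable algebras over a hyperfinite subalgebra are Connes-embeddable \cite{bdj}, which gives the last assertion.

\vskip 0.05in
\noindent {\bf Step 1:} \emph{An averaging list for $\cA$.}
The unitaries $u_h$, $h \in \Lambda$, commute with $\cA$. The space $L^2(\cM) \ominus L^2(\cA)$ is the orthogonal sum of the following subspaces:
\begin{itemize}
\item $L^2(\cR_0) u_g$, for non-trivial $g \in \F_4$;
\item $L^2(\cA) \otimes \bigotimes_{F} (L^2(\cD) \ominus \C I)$, for non-empty finite sets $F \subset \Lambda$.
\end{itemize}
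Conjugation by $\Lambda$ permutes these subspaces. The stabilizers are cyclic in the first family and trivial in the second. So the representation of $\Lambda$ on $L^2(\cM) \ominus L^2(\cA)$ is a direct sum of representations induced from amenable subgroups, and is weakly contained in the regular representation (see \cite[Appendices F and G]{bhv}). By Kesten's theorem \cite{kesten}, the element $\frac14(a + a^{-1} + b + b^{-1})$ acts on this space with norm at most $\sqrt{3}/2$. Expanding a sufficiently high power of it gives an averaging list for $\cA$.

\vskip 0.05in
\noindent {\bf Step 2:} \emph{The equation.}
Fix $2 \times 2$ matrix units in $\cD$ whose diagonal sums to $I$. Let $e_{jk}$ and $f_{jk}$ be their copies in the tensor factors indexed by $\varnothing$ and $o$, respectively. Then $e_{jj} u_{t_j} = u_{t_j} f_{jj}$, so that
\[
V := e_{11} u_{t_1} + e_{22} u_{t_2} = u_{t_1} f_{11} + u_{t_2} f_{22}
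\]
is unitary. For $A \in \cA$, put $\alpha_j(A) := u_{t_j} A u_{t_j}^*$. The algebra $\cA$ is the tensor product of the copy of $\cD$ at $\varnothing$, $\alpha_1(\cA)$ and $\alpha_2(\cA)$. Since $\cA$ commutes with $f_{11}$ and $f_{22}$,
\[
VAV^* = e_{11} \alpha_1(A) + e_{22} \alpha_2(A) \in \cA .
\]
With $E := \frac12(e_{11} - e_{12} - e_{21} + e_{22})$, we therefore have $P(\cA) \subseteq \cA$. More precisely,
\begin{equation}\label{eq:Psi}
I - 2P(A) = e_{11}\, \alpha_1(I - AA^*) + e_{22}\, \alpha_2(I - AA^*) + \Psi(A),
\end{equation}
where
\[
\Psi(A) := e_{12}\, \alpha_1(A) \alpha_2(A^*) + e_{21}\, \alpha_1(A^*) \alpha_2(A).
\]
Let $w(X) := XW(X)^{-1}$ be the word in \eqref{eq:main} built from these data.

\vskip 0.05in
\noindent {\bf Step 3:} \emph{The estimate.}
Suppose that $X \in \sU(\cM)$ and that $\varepsilon := \|w(X) - I\|_2 = \|X - W(X)\|_2$ is at most $\frac{1}{250}$. Let $A := \Ex(X)$. By Proposition \ref{prop:key}, $\|X - A\|_2 \le 3\varepsilon$, and hence $\|I - AA^*\|_2 \le 6\varepsilon$. The sum of the first two terms on the right of \eqref{eq:Psi} has trace norm $\|I - AA^*\|_2$. The second estimate of Proposition \ref{prop:key} now gives
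\begin{equation}\label{eq:quarter}
\|A - \Psi(A)\|_2 \le 55\varepsilon + 6\varepsilon \le \tfrac14 .
\end{equation}

For $k \ge 0$, let $\Ex_k$ be the trace-preserving conditional expectation of $\cA$ onto the tensor product of the factors indexed by words of length less than $k$. Thus $\Ex_0 = \tau(\cdot) I$. The tensor decomposition of $\cA$ shows that, for $T \in \cA$,
\[
\Ex_0(\Psi(T)) = 0, \qquad \Ex_{k+1}(\Psi(T)) = \Psi(\Ex_k(T)), \qquad \|\Psi(T)\|_2 = \|T\|_2^2 .
\]
Put $c_k := \|\Ex_k(A)\|_2$. From \eqref{eq:quarter} we get
\[
c_0 \le \tfrac14, \qquad c_{k+1} \le c_k^2 + \tfrac14 .
\]
By induction, $c_k \le \frac12$ for all $k$. Letting $k \to \infty$ gives $\|A\|_2 \le \frac12$. This contradicts $\|A\|_2 \ge 1 - 3\varepsilon$.
\end{proof}

Unitaries in $\cM^\omega$ lift to sequences of unitaries, so the equation of Theorem \ref{thm:approx} has no solution in $\cM^\omega$ either. Thus some ultrapowers of $II_1$ factors lack the Gerstenhaber--Rothaus property. For hyperfinite $\cD$, the same equation does have a solution in $\fR^\omega$, for every embedding of $\cM$.

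\section{Equations in a von Neumann algebra}

It remains to treat the properly infinite algebras. Here a finite group of coefficients suffices to separate the corners, and no assumption on the predual is needed.

\begin{thm}\label{thm:infinite}
Every properly infinite von Neumann algebra $\cM$ carries an equation of exponent sum one that has no solution in $\cM$.
\end{thm}

\begin{proof}
The algebra $\cM$ contains $\mathcal{B}(\ell^2)$ as a von Neumann subalgebra, and all coefficients will be chosen there. Let $F_0, F_1, F_2 \in \mathcal{B}(\ell^2)$ be projections of infinite rank with sum $I$. Let $\cA$ be their relative commutant in $\cM$, and let $\Ex(T) := \sum_j F_j T F_j$. If $\zeta = e^{2\pi i/3}$ and $G := F_0 + \zeta F_1 + \zeta^2 F_2$, then $\Ex(T) = \frac13 \sum_{j=0}^2 G^j T G^{-j}$. Hence $I, G, G^2$ is an averaging list for $\cA$ with respect to the operator norm.

Let $\xi_0, \xi_1, \ldots$ be an orthonormal basis of $F_0 \ell^2$. Define partial isometries $J_1, J_2$ with initial projection $F_0$ by $J_1 \xi_k = \xi_{2k}$ and $J_2 \xi_k = \xi_{2k+1}$. Choose partial isometries $V'$ from $F_1$ onto $J_2 J_2^*$, and $V''$ from $F_2$ onto $F_1 + F_2$. Then
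\[
V := J_1 + V' + V'' \qquad \text{and} \qquad E := \tfrac12 (J_1 - J_2)(J_1 - J_2)^*
\]
are a unitary and a subprojection of $F_0$, respectively. For $A \in \cA$, the operator $VAV^*$ commutes with $F_0$, and $VAV^* F_0 = J_1 A J_1^* + V' A V'^*$. In particular, $P(A) \in F_0 \cM F_0 \subseteq \cA$.

Suppose that $X$ solves the corresponding equation \eqref{eq:main}. By Proposition \ref{prop:key}, $X$ is a symmetry in $\cA$ and $X = I - 2P(X)$. Thus $XF_1 = F_1$, and $VXV^* F_0 = J_1 X J_1^* + J_2 J_2^*$. As $F_0 - 2E = J_1 J_2^* + J_2 J_1^*$, we obtain
\[
XF_0 = J_1 X J_2^* + J_2 X J_1^*, \qquad \text{and hence} \qquad X J_1 = J_2 X .
\]
Let $H \in \mathcal{B}(\ell^2)$ be the projection onto $\C \xi_0$. Since $J_1 H = H$, we have $XH = J_2^k X H$ for every $k$. So the range projection of $XH$ lies under every $J_2^k J_2^{*k}$. These projections decrease to $0$, and therefore $XH = 0$. This is impossible for a unitary $X$.
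\end{proof}

\begin{thm}\label{thm:classification}
For a von Neumann algebra $\cM$ with separable predual, the following are equivalent.
\begin{enumerate}[(i)]
\item $\cM$ has the Gerstenhaber--Rothaus property.
\item Every equation of exponent sum one over $\cM$ has a solution in $\cM$.
\item $\cM$ is finite of type $I$.
\end{enumerate}
Moreover, in {\rm (ii)} it is enough to test equations of one fixed shape, independent of $\cM$.
\end{thm}

\begin{proof}
Proposition \ref{prop:typeI} shows that (iii) implies (i), and (i) clearly implies (ii). If (iii) fails, then $\cM$ has a non-zero direct summand that is of type $II_1$ or properly infinite. By Theorem \ref{thm:exact} or Theorem \ref{thm:infinite}, some equation of exponent sum one over that summand has no solution there. Extending its coefficients by the identity of the complementary summand, we see that (ii) fails.

The averaging lists in Theorems \ref{thm:exact}, \ref{thm:approx} and \ref{thm:infinite} have lengths that do not depend on the algebra, and a repeated averaging list is again an averaging list. So all three may be given the same length $n$, and then the equations \eqref{eq:main} have the same shape.
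\end{proof}

Combining this with \cite{fillmore} and \cite{wwz} gives a dichotomy among factors with separable predual. The matrix algebras solve every nonsingular equation, but the determinant prevents some of their unitaries from being products of symmetries. In all other factors every unitary is a product of four symmetries, but some nonsingular equation has no solution.

\begin{remark}
Formula \eqref{eq:PW} defines $W$ on the closed unit ball of $\cM$, and $W$ maps this ball continuously into $\sU(\cM)$. A fixed point is necessarily unitary, and so solves \eqref{eq:main}. In a matrix algebra, one exists by Brouwer's theorem. Thus our examples show that Brouwer's theorem, for maps given by products of exponentials of noncommutative polynomials, fails in every $II_1$ factor with separable predual.
\end{remark}

We close with three questions. Over a Connes-embeddable factor, every nonsingular equation has a solution in a larger $II_1$ factor, by Remark \ref{rmk:ultra}. The theorem of \cite{openai} needs no embedding assumption, but it provides only a larger abstract group.

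\begin{qn}
Does every nonsingular equation over a $II_1$ factor $\cR$ have a solution in some finite von Neumann algebra containing $\cR$?
\end{qn}

The proof of Theorem \ref{thm:approx} uses a diffuse subalgebra that commutes with a non-amenable one, so it does not apply to the free group factors. A negative answer to the next question would show that these factors do not embed existentially into matrix ultraproducts, a problem recorded in \cite{peterson}.

\begin{qn}
Does every nonsingular equation over a free group factor have approximate solutions in that factor, with respect to $\|\cdot\|_2$?
\end{qn}

Finally, our equations are very long. A nonsingular equation in which $X$ occurs at most twice can be solved in any von Neumann algebra, since every unitary there has a unitary square root.

\begin{qn}
Do the equations $X C_1 X C_2 X^{\pm 1} C_3 = I$ always have solutions in $\fR$?
\end{qn}

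\end{document}
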